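\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\title[Geodesic surfaces in pretzel and twist knot complements]{Geodesic surfaces in the complements of balanced pretzel knots and twist knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

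\begin{abstract}
We prove that every hyperbolic balanced pretzel knot has exactly one totally geodesic surface in its complement, which answers a question of Le and Palmer. We prove the same for the double twist knots $J(2k,2k)$ with $k\geq 2$, the first of which is $7_4$, and for all non-arithmetic hyperbolic twist knots, which confirms a conjecture of Reid. The only arithmetic input to the classification is that the trace field is not stable under complex conjugation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Totally geodesic surfaces link the geometry of a hyperbolic 3-manifold to the arithmetic of its fundamental group. Here such a surface is complete, connected, properly immersed and of finite area. It may be closed or cusped, non-orientable, or self-intersecting, and two surfaces with the same image are identified. Bader, Fisher, Miller and Stover \cite{BFMS21}, and Margulis and Mohammadi \cite{MM22} in the closed case, proved that a non-arithmetic hyperbolic 3-manifold of finite volume contains only finitely many of them. By a theorem of Reid \cite{Reid91b}, this applies to every hyperbolic knot other than the figure-eight knot. Determining the actual number is another matter. There are obstructions to existence \cite{Reid91,C06} and algorithms for closed embedded surfaces \cite{BLM24}, but few nonzero counts are known.

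For $m,n\geq3$, let $P_{m,n}=P(n,\dots,n)$ be the balanced pretzel link with $m$ tangles of $n$ half twists each. It is hyperbolic \cite{Men84}, and it is a knot exactly when $m$ and $n$ are odd. Adams and Schoenfeld found a totally geodesic Seifert surface $S$ for it \cite[Example 3.1]{AS05}. For the knots, $S$ is the only totally geodesic Seifert surface \cite[Corollary 3.4]{Ad08}, and for $m=3$ it is also the unique Seifert surface of least area \cite[Theorem 1.7]{PLNPR26}.

The closest earlier work on arbitrary immersed surfaces is due to Le and Palmer \cite[Theorem 1.2]{LP23}. For $m=3$ and $n$ an odd prime, they showed that any other totally geodesic surface must cross $S$ along closed geodesics. They proved that there is no other surface for $P(3,3,3)$, and they verified this for $n=5,7,11$. They asked whether $S$ is unique for all balanced pretzel knots \cite[Question 6.2]{LP23}. We show that it is.

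\begin{thm}\label{t:pretzel}
Let $m\geq 3$, and let $n\geq 3$ be odd. The Seifert surface $S$ is the only totally geodesic surface in the complement of $P_{m,n}$. In particular, this holds for every hyperbolic balanced pretzel knot.
\end{thm}

For odd $m$ the surface $S$ has genus $(m-1)/2$, so every positive genus occurs as that of the only totally geodesic surface in a knot complement. We also compute the trace fields, extending the case $m=3$ in \cite[Corollary 1.3]{LP23}.

\begin{cor}\label{c:field}
For odd $m,n\geq3$, the trace field of $P_{m,n}$ is an extension of $\bbQ(\cos(\pi/m))$ of degree $n$.
\end{cor}

Le and Palmer also showed that the complement of $7_4$ contains a single totally geodesic surface, a twice-punctured torus \cite[Theorem 1.1]{LP23}. In the notation of \cite{HS04,MPvL11}, this is the double twist knot $J(4,4)$. Their result extends to an infinite family.

\begin{thm}\label{t:double}
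For every $k\geq2$, the complement of $J(2k,2k)$ contains exactly one totally geodesic surface, and it is a twice-punctured torus.
\end{thm}

The complement of the twist knot with $j\geq2$ half twists contains an immersed thrice-punctured sphere, which is totally geodesic by \cite{A85}. Reid conjectured that there is no other totally geodesic surface when $j\geq3$; see \cite[Section 1]{LP22}. This was proved for odd primes $j$ and for odd $j\leq99$ in \cite[Corollary 1.4]{LP22}. To our knowledge no even case was known.

\begin{thm}\label{t:twist}
For every $j\geq3$, the thrice-punctured sphere is the only totally geodesic surface in the complement of the twist knot with $j$ half twists.
\end{thm}

\subsection{Proof outline}
The arguments of \cite{LP22,LP23} require a trace field of odd degree whose only real subfield is $\bbQ$. The first condition fails for twist knots with $j$ even, and the second fails for pretzel knots with $m\geq5$. We replace both by the condition that the field is not stable under complex conjugation.

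We keep two ideas from earlier work. The first, due to Fisher, Lafont, Miller and Stover \cite{FLMS21}, is that totally geodesic surfaces meet along closed or cusp-to-cusp geodesics, and that this restricts how they can cross. The second is the trace condition of \cite{LP22,LP23}.

The new step is to pass to the normalizer of the knot group and to show that no lift of a totally geodesic surface separates the cusp points $0$ and $\infty$. For the knots of Theorems \ref{t:double} and \ref{t:twist}, such a lift would cross two lifts of the known surface. For pretzel knots we intersect it with its own images under half-turns. In both cases the cusp shape would satisfy a quadratic equation over the real subfield, which is impossible. The translates of the geodesic $(0,\infty)$ form a connected graph, so every surface has a vertical lift, and these are easy to list.

\subsection{Summary}
Among the $79$ hyperbolic knots with at most nine crossings, Theorem \ref{t:twist} settles $6_1$ and $8_1$. Together with \cite{LP22,LP23}, the count is now as follows:
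\begin{itemize}
\item the knot $4_1$ has infinitely many totally geodesic surfaces;
\item each of $5_2$, $6_1$, $7_2$, $7_4$, $8_1$, $9_2$ and $9_{35}$ has exactly one;
\item the $47$ knots of \cite[Theorem 1.5]{LP23} have none.
\end{itemize}
We do not treat the other $24$ knots. When $n$ is even, so that $P_{m,n}$ has $m$ components, we prove uniqueness only under a hypothesis on the field (Theorem \ref{t:conditional}).

\subsection{Outline of the paper}
Section \ref{s:prelim} collects the general tools. Section \ref{s:twist} proves Theorems \ref{t:double} and \ref{t:twist}. Section \ref{s:pretzel} proves Theorem \ref{t:pretzel} and Corollary \ref{c:field}. Section \ref{s:questions} lists some open questions.

\section{Preliminaries}\label{s:prelim}

We identify $\partial\bbH^3$ with $\widehat\bbC=\bbC\cup\{\infty\}$ and $\PSL_2(\bbC)$ with $\PGL_2(\bbC)$, and write
\[
T_c(\zeta)=\zeta+c,\qquad \iota(\zeta)=-\zeta,\qquad \sigma(\zeta)=-1/\zeta .
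\]
Let $H$ be the plane bounded by $\bbR\cup\{\infty\}$. A plane is \emph{vertical} if its boundary contains $\infty$. The rest of its boundary is then a line in $\bbC$, which we call \emph{horizontal} if it is parallel to $\bbR$.

\subsection{Geometric constraints on totally geodesic surfaces}

Let $G<\PSL_2(\bbC)$ be a lattice, possibly with torsion. A plane is \emph{periodic} if its stabilizer in $G$ acts on it with finite coarea. The $G$-orbit of a periodic plane is locally finite, and a subgroup of finite index has the same periodic planes. Totally geodesic surfaces in $\bbH^3/\Gamma$ correspond to $\Gamma$-orbits of periodic planes. We recall that the normalizer $N(\Gamma)$ of a lattice $\Gamma$ is a lattice containing $\Gamma$ with finite index.

The first lemma is \cite[Lemma 3.1]{FLMS21}. We include the proof, since we need it for orbifolds and for self-intersections.

\begin{lem}\label{l:flms}
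Suppose that distinct periodic planes $\Pi,\Pi'$ meet along a geodesic $\beta$. Then either $\beta$ is the axis of an element of $G$ with real multiplier, or both endpoints of $\beta$ are parabolic fixed points of $\Stab_G(\Pi)$. In the first case neither endpoint is a parabolic fixed point of $G$.
\end{lem}

\begin{proof}
Let $\Delta,\Delta'$ be the two stabilizers. A compact subset of $\Pi$ meets only finitely many translates of $\Pi'$, so the map $\beta/(\Delta\cap\Delta')\to\Pi/\Delta$ is proper. If $\Delta\cap\Delta'$ is finite, both ends of $\beta$ therefore go out cusps of $\Pi/\Delta$. Otherwise $\Delta\cap\Delta'$ contains a loxodromic element with axis $\beta$, and its multiplier is real because it preserves $\Pi$. The last assertion holds in any discrete group.
\end{proof}

\begin{lem}\label{l:direction}
Suppose that $T_a,T_b\in G$ with $a/b\notin\bbR$. The boundary line of a vertical periodic plane is parallel to a nonzero element of $\bbZ a+\bbZ b$.
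\end{lem}

\begin{proof}
Otherwise its translates under $\langle T_a,T_b\rangle$ would not be locally finite.
\end{proof}

\begin{lem}\label{l:connected}
Suppose that $G$ is generated by elements fixing $\infty$ and an involution exchanging $0$ and $\infty$. Suppose also that no periodic plane has a boundary circle separating $0$ from $\infty$. Then every periodic plane has a vertical $G$-translate.
\end{lem}

\begin{proof}
Consider the graph with vertex set $G\infty$ and edges $\{\gamma0,\gamma\infty\}$ for $\gamma\in G$. It is connected, by the hypothesis on generators. The boundary circle of a periodic plane separates the two ends of no edge. If it contained no vertex, all vertices would lie on one side of it. But $G\infty$ is dense in $\widehat\bbC$.
\end{proof}

\subsection{Vector fields and the trace condition}

Suppose now that $G\subset\PGL_2(K)$ for a subfield $K$ of $\bbC$. Put
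\[
K_0=K\cap\bbR,\qquad E=K\cap\overline K ,
\]
where the bar denotes complex conjugation. We will often use the following observation:
\begin{equation}\label{e:quadratic}
\begin{gathered}
\text{if $\alpha\in K$ is a root of a nonzero polynomial}\\
\text{of degree at most $2$ over $K_0$, then $\alpha\in E$.}
\end{gathered}
\end{equation}
Indeed, either $\alpha$ is real, or $\bar\alpha$ is the other root and so lies in $K$.

We identify the Lie algebra of $\PSL_2(\bbC)$ with the space of polynomials $q=AX^2+BX+C$, viewed as the vector fields $q\,\partial_X$ on $\widehat\bbC$. The bracket is the Wronskian, and $\gamma=\mat abcd$ acts by
\[
\gamma_*q=\frac{(a-cX)^2}{ad-bc}\;q\Big(\frac{dX-b}{a-cX}\Big).
\]
This action preserves the bilinear form
\[
\langle q_1,q_2\rangle=B_1B_2-2A_1C_2-2A_2C_1 ,
\]
and $\langle q,q\rangle$ is the discriminant of $q$.

For a plane $\Pi$, let $V_\Pi$ be the real Lie algebra of fields tangent to $\partial\Pi$. Then $V_H$ consists of the real polynomials, and $V_{\gamma\Pi}=\gamma_*V_\Pi$. Hence $V_\Pi$ has real dimension $3$, it spans the whole Lie algebra over $\bbC$, and the form is real on it. In particular,
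\begin{equation}\label{e:trace}
\langle q_1,q_2\rangle\in K_0\quad\text{whenever } q_1,q_2\in V_\Pi\cap K[X].
\end{equation}
This is our version of the trace condition of \cite{LP22,LP23}.

Two kinds of elements of $V_\Pi$ will be used. If $\Pi$ is vertical and its line is parallel to $\eta$, then the constant $\eta$ lies in $V_\Pi$. If $\xi_1,\xi_2$ are distinct finite points of $\partial\Pi$, then $A(X-\xi_1)(X-\xi_2)$ lies in $V_\Pi$ whenever its discriminant is positive, because it then generates the translations along the geodesic $(\xi_1,\xi_2)$.

\begin{lem}\label{l:rational}
Suppose that distinct periodic planes $\Pi,\Pi'$ meet along a geodesic with endpoints $\xi_1,\xi_2\in\bbC$. Then $V_\Pi\cap K[X]$ contains a nonzero multiple of $(X-\xi_1)(X-\xi_2)$. In particular $\xi_1+\xi_2$ and $\xi_1\xi_2$ lie in $K$.
\end{lem}

\begin{proof}
We apply Lemma \ref{l:flms}. If the endpoints are parabolic fixed points, they lie in $K$, and we take $(X-\xi_1)(X-\xi_2)/(\xi_1-\xi_2)$, which has discriminant $1$. Otherwise they are fixed by a loxodromic element $\mat abcd\in G$ with real multiplier and entries in $K$. After squaring it, we have $t=(a+d)^2/(ad-bc)>4$. The polynomial
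\[
\frac{a+d}{ad-bc}\,\big(cX^2+(d-a)X-b\big)
\]
has roots $\xi_1,\xi_2$ and discriminant $t(t-4)>0$.
\end{proof}

The next lemma adapts the boundary slope computation of \cite[Section 4.2]{LP23}.

\begin{lem}\label{l:slope}
Suppose that $T_a,T_b\in G$ with $a\in K_0\setminus\{0\}$ and $b\in K\setminus E$. Let $\Pi$ be a vertical periodic plane whose line $\ell$ is not horizontal. Then $\ell$ contains no point $\gamma\infty$ with $\gamma\in G\cap\PSL_2(\bbR)$.
\end{lem}

\begin{proof}
Suppose that $\gamma\infty\in\ell$, so that the lower left entry $c$ of $\gamma\in\SL_2(\bbR)$ is nonzero. The plane $\gamma^{-1}\Pi$ is vertical and crosses $H$, so its line is not horizontal either. By Lemma \ref{l:direction}, the two lines are parallel to $\eta=ra+sb$ and $\eta'=r'a+s'b$, with integer coefficients and $ss'\neq0$. Both $\eta$ and $\gamma_*\eta'$ lie in $V_\Pi$, so $\langle\eta,\gamma_*\eta'\rangle=-2c^2\eta\eta'$ is real. Thus $\eta\eta'\in K_0$. This is a quadratic equation for $b$ over $K_0$, contradicting \eqref{e:quadratic}.
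\end{proof}

\subsection{Fibonacci polynomials}

Define $F_0=0$, $F_1=1$, $F_{j+1}=XF_j+F_{j-1}$, and put $L_j=F_{j+1}+F_{j-1}$. The polynomials $F_{j+1}$ and $L_j$ are monic of degree $j$, and they are even or odd according to the parity of $j$. Consecutive $F_j$ are coprime over every field. We use the standard identities
\begin{gather}
\begin{pmatrix}X&1\\1&0\end{pmatrix}^{j}=\begin{pmatrix}F_{j+1}&F_j\\F_j&F_{j-1}\end{pmatrix},\label{e:power}\\
L_j^2-(X^2+4)F_j^2=4(-1)^j,\label{e:pell}\\
(X^2+4)F_j'=jL_j-XF_j.\label{e:derivative}
\end{gather}

\section{Twist knots and the knots $J(2k,2k)$}\label{s:twist}

In this section $\Gamma$ is the holonomy group of a twist knot with $j\geq3$ half twists, or of $J(2k,2k)$ with $k\geq2$. For $\omega\in\bbC\setminus\{0\}$, put
\[
\sigma_\omega(\zeta)=-\frac{\omega}{2\zeta},\qquad G_\omega=\langle\iota,\sigma_\omega,T_1,T_\omega\rangle,\qquad U=\sigma_\omega T_{-\omega}\sigma_\omega=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
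\]
The stabilizer of $H$ in $G_\omega$ contains $\iota$ and the congruence group $\Gamma_0(2)=\langle T_1,U\rangle$. So $H$ is periodic whenever $G_\omega$ is a lattice.

\subsection{Trace field and totally geodesic surface}

\begin{prop}\label{p:twistgroup}
After conjugation, $\Gamma$ is a normal subgroup of finite index in some $G_\omega$, and $G_\omega=\Gamma\cdot\Stab_{G_\omega}(H)$. Moreover, there is an algebraic integer $\theta$ such that $\omega\in\bbQ(\theta)$ and $\Gamma$ is conjugate into $\PSL_2(\bbZ[\theta])$. It is a root of $F_{j+1}+F_j$ for the twist knot, and of $F_{2k}-1$ for $J(2k,2k)$.
\end{prop}

\begin{proof}
\emph{Twist knots.} We use the description in \cite[Section 2.1]{LP22}, which follows \cite{HS01}. The group $\Gamma$ is generated by $x=T_1$ and $y=\mat10z1$, and it contains
\[
w\colon\zeta\mapsto\frac1{z\zeta+(-1)^jz-2}.
\]
Here $z$ is a root of the polynomial $\Lambda_j$ given by $\Lambda_{-1}=\Lambda_0=1$, $\Lambda_1=X+1$, $\Lambda_2=X^2-X+1$ and $\Lambda_{j+2}=(X^2+2)\Lambda_j-\Lambda_{j-2}$. By induction $\Lambda_j=F_{j+1}-(-1)^jF_j$, so $\theta=(-1)^{j+1}z$ is a root of $F_{j+1}+F_j$.

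Put $\omega=2/z$. Conjugation by $\iota$ inverts $x$ and $y$, and $\sigma_\omega x\sigma_\omega=y^{-1}$. Hence $\iota,\sigma_\omega\in N(\Gamma)$. Since $w=\iota\sigma_\omega T_{(-1)^j-\omega}$, also $T_\omega\in N(\Gamma)$, and so $\Gamma\subset G_\omega\subset N(\Gamma)$. Modulo $\Gamma$ we have $T_1\equiv1$ and $T_\omega\equiv\iota\sigma_\omega\equiv U$. Thus $G_\omega/\Gamma$ is generated by $\iota$ and $U$, which preserve $H$.

\emph{The knots $J(2k,2k)$.} By \cite[Proposition 1]{HS04}, the group $\Gamma$ has meridian generators $x,y$ and the single relation $xw^k=w^ky$, where $w=(xy^{-1})^k(x^{-1}y)^k$. With $c=xy^{-1}$, this becomes
\[
\Gamma=\langle x,c,w\mid w=c^kx^{-1}c^{-k}x,\ \ c^{-1}=w^{-k}xw^kx^{-1}\rangle .
\]
The substitution $(x,c,w)\mapsto(x^{-1},w^{-1},c^{-1})$ exchanges the two relations, so it defines an automorphism. (The symmetry of this knot is used in the same way in \cite{MPvL11}.) By Mostow--Prasad rigidity the automorphism is induced by an isometry. The knot is the two-bridge knot with $p=4k^2-1$ and $q\equiv\pm2k \pmod p$. Since $q^2\not\equiv-1\pmod p$, it is not amphichiral \cite{Sch56}, and so the isometry preserves orientation \cite{GL89}.

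Normalize so that $x=\mat1u01$ and $y=\sigma x\sigma=\mat10{-u}1$. Then $c=\mat u110^2$, so $c^k$ is given by \eqref{e:power}. The trace of a commutator does not depend on the lifts to $\SL_2(\bbC)$, so the isometry gives
\[
2+u^2F_{2k}(u)^2=\tr(c^kx^{-1}c^{-k}x)=\tr(w^{-k}xw^kx^{-1})=\tr(yx^{-1})=2+u^2 .
\]
After conjugating by $\iota$ if necessary, which changes the sign of $u$, we have $F_{2k}(u)=1$. Take $\theta=u$.

Put $a=F_{2k-1}(u)$ and $b=F_{2k+1}(u)=a+u$. Then $c^k=\mat b11a$, so $ab=2$ and $c^k=T_b\sigma T_a$. Conjugate by $\zeta\mapsto\zeta/a$ and put $\omega=b/a$. This turns $\sigma,T_a,T_b$ into $\sigma_\omega,T_1,T_\omega$, and we obtain
\[
x=T_{\omega-1},\qquad y=\sigma_\omega x\sigma_\omega,\qquad h:=x^{-1}c^k=T_1\sigma_\omega T_1\in\Gamma .
\]
As before, $\iota,\sigma_\omega\in N(\Gamma)$. The translation $T_1$ commutes with $x$, and $T_1yT_{-1}=hxh^{-1}$. So $T_1\Gamma T_{-1}\subset\Gamma$, with equality because the two groups have the same covolume. Hence $\Gamma\subset G_\omega\subset N(\Gamma)$. Modulo $\Gamma$ we have
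\begin{equation}\label{e:modgamma}
T_\omega\equiv T_1,\qquad\sigma_\omega\equiv T_{-2},\qquad U\equiv T_{-1}.
\end{equation}
Thus $G_\omega/\Gamma$ is generated by $\iota$ and $T_1$, which preserve $H$.
\end{proof}

To control the field we use the argument by which Osada \cite{Os87} found the Galois group of $X^n-X-1$.

\begin{lem}\label{l:osada}
Let $f\in\bbZ[X]$ be monic. Suppose that, modulo every prime $p$, the greatest common divisor of $f$ and $f'$ has degree at most $1$. Then each irreducible factor of $f$ has as Galois group the full symmetric group on its roots.
\end{lem}

\begin{proof}
Modulo $p$, the factor has at most one multiple root, and that root is double. An inertia group preserves the reduction of each root, so it is trivial or generated by a transposition. By Minkowski's theorem the inertia groups generate the Galois group. A transitive group generated by transpositions is the full symmetric group.
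\end{proof}

\begin{prop}\label{p:twistfield}
In Proposition \ref{p:twistgroup}, we have $\bar\omega\notin\bbQ(\omega)$.
\end{prop}

\begin{proof}
We first check the hypothesis of Lemma \ref{l:osada}. Let $D$ be the greatest common divisor of $f$ and $f'$ modulo $p$.

For $f=F_{j+1}+F_j$, identity \eqref{e:derivative} gives
\[
(X^2+4)f'=j(X+2)f+\big(2-(2j+1)X\big)F_j .
\]
Since $F_j$ is coprime to $f$, the polynomial $D$ divides $2-(2j+1)X$. This is nonzero modulo $p$, so $\deg D\leq1$.

For $f=F_N-1$ with $N=2k$, identities \eqref{e:pell} and \eqref{e:derivative} give $L_N^2\equiv X^2+8$ and $NL_N\equiv X$ modulo $D$. If $p\mid N$, then $D$ divides $X$. Otherwise $p$ is odd, and $D$ divides the nonzero polynomial $(N^2-1)X^2+8N^2$. If $\deg D=2$, the roots of $D$ are $\pm\alpha$ for some $\alpha$, and $F_N(\alpha)=F_N(-\alpha)=1$. This is impossible, since $F_N$ is an odd polynomial.

Let $d=[\bbQ(\theta):\bbQ]$. Neither $\theta$ nor $\omega$ is real, because $\Gamma$ is a lattice. If $d=2$, then $\Gamma$ is conjugate to a subgroup of finite index in a Bianchi group. The knot is then the figure-eight knot \cite[Theorem 2]{Reid91b}, which we have excluded. So $d\geq3$, and the Galois group is $S_d$. The stabilizer of $\theta$ in $S_d$ is a maximal subgroup and fixes no other root. Therefore $\bbQ(\omega)=\bbQ(\theta)$, and this field does not contain $\bar\theta$.
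\end{proof}

\subsection{Uniqueness of the totally geodesic surface}

\begin{prop}\label{p:twistplanes}
Suppose that $G_\omega$ is a lattice and that $\bar\omega\notin\bbQ(\omega)$. Then every periodic plane is a $G_\omega$-translate of $H$.
\end{prop}

\begin{proof}
Take $K=\bbQ(\omega)$. By \eqref{e:quadratic}, the elements $1,\omega,\omega^2$ are linearly independent over $K_0$. Both $H$ and $\sigma_\omega H$ are periodic, and the line of $\sigma_\omega H$ is $\omega\bbR$.

\emph{Step 1: no periodic plane $\Pi$ has a boundary circle separating $0$ from $\infty$.} Such a circle crosses each of $\bbR$ and $\omega\bbR$ at two nonzero finite points. The polynomials
\[
q_1=X^2+B_1X+C_1,\qquad q_2=\omega^{-1}X^2+B_2X+\omega C_2
\]
vanishing at these two pairs have $B_i,C_i\in\bbR$ and $C_i\neq0$. Their discriminants are positive, so they lie in $V_\Pi$. By Lemma \ref{l:rational}, $B_i,C_i\in K_0$. Now \eqref{e:trace} gives
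\[
B_1B_2-2C_2\,\omega-2C_1\,\omega^{-1}\in K_0 ,
\]
contradicting the independence of $1,\omega,\omega^2$.

\emph{Step 2: vertical planes.} By Lemma \ref{l:connected}, it remains to consider a vertical periodic plane $\Pi$, with line $\ell$. The map $\zeta\mapsto\zeta/\omega$ conjugates $G_\omega$ to $G_{1/\omega}$ and takes $\sigma_\omega H$ to $H$. It takes horizontal lines to non-horizontal ones. So we may assume that $\ell$ is not horizontal.

Let $\xi$ be the point where $\ell$ crosses $\bbR$. The maps $U^{\pm1}$ take $\{0,\infty\}$ to $\{0,\pm\frac12\}$. So by Step 1, $\partial\Pi$ does not separate any two consecutive points of $\frac12\bbZ$, and hence $\xi\in\frac12\bbZ$. After a translation, $\xi\in\{0,\frac12\}$. Lemma \ref{l:slope} excludes $\xi=\frac12=U\infty$.

Thus $\xi=0$, and $\sigma_\omega\Pi$ is vertical too. By Lemma \ref{l:direction}, we have $\ell=(r+s\omega)\bbR$ and $\sigma_\omega\ell=(r'+s'\omega)\bbR$, for integer pairs with $s\neq0$ and $(r',s')\neq(0,0)$. The formula for $\sigma_\omega$ shows that $(r+s\omega)(r'+s'\omega)/\omega$ is real. Hence
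\[
rr'\omega^{-1}+ss'\omega\in K_0,
\]
and so $rr'=ss'=0$. It follows that $s'=0$, $r'\neq0$ and $r=0$. Therefore $\Pi=\sigma_\omega H$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:double} and \ref{t:twist}]
By Propositions \ref{p:twistgroup}, \ref{p:twistfield} and \ref{p:twistplanes}, the periodic planes form the single orbit $G_\omega H=\Gamma H$. So there is exactly one totally geodesic surface. For a twist knot it must be the known thrice-punctured sphere.

It remains to identify the surface for $J(2k,2k)$. Since $\Gamma$ is torsion-free, $\sigma_\omega\notin\Gamma$. So by \eqref{e:modgamma}, the class of $T_1$ has order $4$ in $G_\omega/\Gamma$, and $\Delta=\Gamma_0(2)\cap\Gamma$ is normal in $\Gamma_0(2)$ with quotient $\bbZ/4$. The orbifold $H/\Gamma_0(2)$ has area $\pi$ and two cusps, $\infty$ and $0$. Their peripheral elements $T_1$ and $U$ each generate $\bbZ/4$. Hence $H/\Delta$ is an orientable surface of area $4\pi$ with two cusps, that is, a twice-punctured torus.

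We claim that $\Stab_\Gamma(H)=\Delta$. The index is at most $2$, since a hyperbolic surface has area at least $2\pi$. Let $\gamma\in\Stab_\Gamma(H)$. After multiplying by an element of $\Delta$, we have $\gamma\infty\in\{0,\infty\}$. Recall that every element of $\Gamma$ fixing $\infty$ is a translation.

Suppose that $\gamma\infty=0$. The element $\gamma_0=\sigma_\omega T_2$ lies in $\Gamma$ by \eqref{e:modgamma}, so $\gamma_0^{-1}\gamma$ is a translation. But it takes $\bbR$ to $\omega\bbR-2$, which is impossible. Therefore $\gamma=T_r$ with $r$ real. Since $\gamma^2\in\Delta$, we have $r\in2\bbZ$. Since $T_2\notin\Gamma$, we have $r\in4\bbZ$, and so $\gamma\in\Delta$.
\end{proof}

\section{Balanced pretzel knots}\label{s:pretzel}

In this section $m,n\geq3$, and $\Gamma$ is the holonomy group of the complement of $P_{m,n}$. The parity of $n$ plays no role until the final proofs.

\subsection{Discrete faithful representation and its trace field}

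Draw the link with its $m$ tangles arranged symmetrically about an axis, and put the base point on the axis. Let $s_i$, for $i\in\bbZ/m$, be the meridians of the $m$ outer arcs, permuted cyclically by the rotation about the axis. The two strands entering the $i$th tangle carry the pair $(s_i,s_{i+1}^{-1})$. Up to mirror image, which does not affect our results, each half twist performs the substitution
\begin{equation}\label{e:braid}
(u,v)\mapsto(uvu^{-1},u).
\end{equation}
Let $(u_i,v_i)$ be the result of applying it $n$ times to $(s_i,s_{i+1}^{-1})$. The inner arcs give the relations in the Wirtinger presentation
\[
\Gamma=\langle s_i\mid v_{i-1}u_i=1,\ i\in\bbZ/m\rangle .
\]
For $m=3$ and $n$ odd this is, up to relabelling, the presentation used in \cite[Section 4.1]{LP23}.

The $s_i$ are pairwise distinct. Indeed, the relations are satisfied by the reflections in the sides of a regular $m$-gon with angles $\pi/n$, because $n$ applications of \eqref{e:braid} fix a pair of involutions whose product has order $n$.

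\begin{prop}\label{p:pretzelgroup}
Let $\lambda=2\cos(\pi/m)$. There is a root $z$ of $L_n-\lambda F_n$ such that, after conjugation, $\Gamma$ is a normal subgroup of finite index in
\[
G=\langle\iota,\sigma,T_\lambda,T_z\rangle ,
\]
with $s_1=T_z$, $s_2=\sigma T_z\sigma$ and $s_0=T_\lambda s_2T_{-\lambda}$. Moreover, $\Gamma\subset\PSL_2(\bbZ[\lambda,z])$.
\end{prop}

\begin{proof}
By Mostow--Prasad rigidity, the rotation gives an element $R\in\PSL_2(\bbC)$ with $Rs_iR^{-1}=s_{i+1}$. It has order $m$, because the $s_i$ are distinct and $\Gamma$ has trivial centralizer. Conjugate so that $s_1$ fixes $\infty$. Then $R\infty\neq\infty$, since $\Gamma$ is not elementary. After conjugating by an affine map, we have
\[
s_1=T_z,\qquad R=\sigma T_{-\lambda}
\]
for some $z\neq0$ and some $\lambda$. As $R$ has finite order $m\geq3$, the number $\lambda$ is real and $0<|\lambda|<2$. Conjugating by $\iota$, we may assume that $\lambda>0$. We determine its value at the end of the proof. The stated formulas for $s_2$ and $s_0$ follow, as does the inclusion $\Gamma\subset\PSL_2(\bbZ[\lambda,z])$.

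Let $\tau=\iota\sigma$, which is the map $\zeta\mapsto1/\zeta$, and let $g=T_z\tau=\mat z110$. We have $\tau s_1\tau=s_2^{-1}$, and therefore
\[
g^2=s_1s_2^{-1},\qquad gs_1g^{-1}=s_1s_2^{-1}s_1^{-1},\qquad gs_2^{-1}g^{-1}=s_1 .
\]
So \eqref{e:braid} acts on $(s_1,s_2^{-1})$ as conjugation by $g$. It follows that the parabolic $u_1$ fixes $g^n\infty$, and that the parabolic $v_0=R^{-1}v_1R$ fixes $R^{-1}g^n0$. The relation $v_0u_1=1$ forces these two points to agree.

If $F_n(z)=0$, then $g^n$ is scalar by \eqref{e:power}, and $s_1s_2^{-1}$ has finite order. This is impossible, since $\Gamma$ is torsion-free and $s_1\neq s_2$. The equality of the two points therefore reads
\[
\frac{F_{n+1}(z)}{F_n(z)}=\lambda-\frac{F_{n-1}(z)}{F_n(z)},
\]
that is, $L_n(z)=\lambda F_n(z)$.

We now show that $G\subset N(\Gamma)$. Certainly $R\in N(\Gamma)$. Since $\tau R\tau=R^{-1}$, we have $\tau s_{1+i}\tau=s_{2-i}^{-1}$. So $\tau$ and $g$ lie in $N(\Gamma)$, and so does
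\[
T_\lambda gT_{-\lambda}=s_1R^{-1}\tau R .
\]
The matrix $T_{-\lambda}g^n$ has trace $L_n(z)-\lambda F_n(z)=0$, so it is an involution. This means that $g^nT_{-\lambda}g^n=T_\lambda$, and hence
\[
T_{2\lambda}=(T_\lambda gT_{-\lambda})^ng^n\in N(\Gamma).
\]
Consequently $R_1=T_\lambda RT_{-\lambda}=R^{-1}T_{-2\lambda}$ lies in $N(\Gamma)$. As $T_\lambda$ commutes with $s_1$, we get
\[
T_\lambda s_{1+i}T_{-\lambda}=R_1^is_1R_1^{-i}\in\Gamma .
\]
Comparing covolumes gives $T_\lambda\in N(\Gamma)$. Then $\sigma=RT_\lambda$ and $\iota=\tau\sigma$ lie in $N(\Gamma)$ as well. Thus $\Gamma\subset G\subset N(\Gamma)$.

In particular $\langle\sigma,T_\lambda\rangle$ is discrete. By Hecke's theorem \cite{Hecke36}, for $0<\lambda<2$ this happens only if $\lambda=2\cos(\pi/q)$ for an integer $q\geq3$. Then $q$ is the order of $R$, so $q=m$.
\end{proof}

From now on $\lambda$, $z$ and $G$ are as in Proposition \ref{p:pretzelgroup}, and $K=\bbQ(\lambda,z)$. The number $z$ is not real, because $G$ is a lattice. The Hecke group $\langle\sigma,T_\lambda\rangle$ is a Fuchsian lattice with one cusp, so $H$ is periodic.

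\begin{lem}\label{l:small}
We have $|z|<2$.
\end{lem}

\begin{proof}
Suppose that $|z|\geq2$. The recursion gives $|F_{j+1}(z)|\geq2|F_j(z)|-|F_{j-1}(z)|$, so $|F_n(z)|\geq n$ by induction. Also $|z^2+4-\lambda^2|\geq\lambda^2\geq1$. But \eqref{e:pell} gives
\[
|F_n(z)|^2\,|z^2+4-\lambda^2|=4 .
\]
So $n^2\leq4$, a contradiction.
\end{proof}

The proof of the next proposition uses the positivity of the real parts of the roots, as in \cite{HS01} and \cite[Section 4.1]{LP23}, together with a norm estimate.

\begin{prop}\label{p:irreducible}
The polynomial $L_n-\lambda F_n$ is irreducible over $\bbQ(\lambda)$.
\end{prop}

\begin{proof}
Let $\mu$ be a nonzero real number and let $\zeta$ be a root of $L_n-\mu F_n$. Evaluate all polynomials at $\zeta$. By \eqref{e:pell}, $F_n\neq0$. The recursion gives
\[
\re\big(F_{j+1}\overline{F_j}\big)=\re(\zeta)\sum_{i=1}^j|F_i|^2
\]
by induction on $j$. Therefore
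\[
\mu|F_n|^2=\re\big(L_n\overline{F_n}\big)=\re(\zeta)\Big(|F_n|^2+2\sum_{i=1}^{n-1}|F_i|^2\Big),
\]
and so $\re(\zeta)/\mu>0$.

Suppose that $L_n-\lambda F_n$ is a product of two nonconstant monic polynomials over $\bbQ(\lambda)$. Let $t_1,t_2$ be the sums of the roots of the two factors. They are algebraic integers in $\bbQ(\lambda)$, and $t_1+t_2=\lambda$. Every embedding $\phi$ of $\bbQ(\lambda)$ is real and satisfies $0<|\phi(\lambda)|<2$. The first paragraph, with $\mu=\phi(\lambda)$, shows that $\phi(t_1)$ and $\phi(t_2)$ both have the sign of $\phi(\lambda)$. Hence
\[
0<\phi(t_1t_2)\leq\phi(\lambda)^2/4<1 .
\]
The norm of the algebraic integer $t_1t_2$ thus lies strictly between $0$ and $1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:field}]
The trace field lies in $K$. It contains $\tr(s_1s_2^{-1})=2+z^2$ and $\tr(s_0s_2^{-1})=2+\lambda^2z^2$, and hence $z^2$ and $\lambda^2$. Since $m$ is odd, $\bbQ(\lambda^2)=\bbQ(\lambda)$. Since $[K:\bbQ(\lambda)]=n$ is odd, $\bbQ(\lambda,z^2)=K$.
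\end{proof}

\subsection{Restrictions from half-turns}

Write $\iota_p=T_{2p}\iota$ for the half-turn $\zeta\mapsto2p-\zeta$. It belongs to $G$ for $p\in\{0,\pm\lambda/2,\pm z/2\}$. We say that a plane $\Pi$ is \emph{defined over $E$} if $V_\Pi$ has a real basis contained in $E[X]$. In that case
\begin{equation}\label{e:overE}
V_\Pi\cap K[X]\subset E[X].
\end{equation}
Indeed, such a basis is also a $K$-basis for the polynomials of degree at most $2$ over $K$. So the coordinates of an element of $V_\Pi\cap K[X]$ lie in $K\cap\bbR\subset E$.

\begin{lem}\label{l:chord}
Let $\Pi$ be a periodic plane bounded by a circle $C\subset\bbC$. Let $p$ be a point inside $C$ with $\iota_p\in G$.
\begin{enumerate}
\item If $p$ is not the center of $C$, then $V_\Pi$ contains a polynomial $\alpha(X-p)^2+\beta$ with $\alpha,\beta\in K\setminus\{0\}$. Its roots are the ends of the chord of $C$ with midpoint $p$.
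\item If $\Pi$ is defined over $E$, then $p\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $p\in K$. If $p$ is not the center, the circles $C$ and $\iota_pC$ cross at the ends of the chord with midpoint $p$. So (1) follows from Lemma \ref{l:rational}. In this case (2) follows from \eqref{e:overE}, applied to the two leading coefficients $\alpha$ and $-2\alpha p$.

If $p$ is the center, then $\iota_p$ preserves $\Pi$. Choose $q=AX^2+BX+B'$ in $V_\Pi\cap E[X]$ with $A\neq0$. The polynomial $(\iota_p)_*q=-q(2p-X)$ lies in $V_\Pi\cap K[X]$, and its linear coefficient is $4Ap+B$. Again \eqref{e:overE} gives $p\in E$.
\end{proof}

\begin{prop}\label{p:nocross}
Suppose that $\bar z\notin K$. Then no periodic plane has a boundary circle separating $0$ from $\infty$.
\end{prop}

\begin{proof}
Suppose that $\Pi$ is such a plane. Then $C=\partial\Pi$ is a circle in $\bbC$ with $0$ inside it, and it crosses $\bbR$ at points $\xi_1<0<\xi_2$. Replacing $\Pi$ by $\sigma\Pi$ inverts $|\xi_1\xi_2|$, so we may assume that $|\xi_1\xi_2|\geq1$.

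By the intersecting chords theorem, $0$ divides every chord through it into two segments whose lengths have product $|\xi_1\xi_2|$. One of these segments has length at least $1$. We have $\lambda<2$, and $|z|<2$ by Lemma \ref{l:small}. Therefore one of the points $\pm\lambda/2$ and one of the points $\pm z/2$ lie inside $C$.

We claim that $\Pi$ is defined over $E$. At least two of the points $0,\pm\lambda/2$ lie inside $C$. Choose one of them, $p$, that differs from $(\xi_1+\xi_2)/2$. It is not the center of $C$. Put $Y=X-p$. Lemma \ref{l:rational}, applied to $\Pi$ and $H$, shows that $V_\Pi$ contains
\[
q_1=(X-\xi_1)(X-\xi_2)=Y^2+BY+D,\qquad B,D\in K_0\setminus\{0\}.
\]
By Lemma \ref{l:chord}(1), it also contains $q_2=\alpha Y^2+\beta$ with $\alpha,\beta\in K\setminus\{0\}$. By \eqref{e:trace},
\[
\langle q_2,q_2\rangle=-4\alpha\beta\in K_0,\qquad\langle q_1,q_2\rangle=-2(D\alpha+\beta)\in K_0 .
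\]
So $D\alpha$ and $\beta$ are the roots of a quadratic polynomial over $K_0$. By \eqref{e:quadratic}, $\alpha,\beta\in E$, and thus $q_1,q_2\in E[X]$.

The roots of $q_1$ and of $q_2$ are the ends of two distinct chords through $p$, so the two fields have no common zero. Every two-dimensional subalgebra of $\mathfrak{sl}_2(\bbC)$ has a common zero on $\widehat\bbC$. Hence $q_1$, $q_2$ and their bracket are linearly independent. They form a basis of $V_\Pi$ contained in $E[X]$, which proves the claim.

One of $\pm z/2$ lies inside $C$, so Lemma \ref{l:chord}(2) gives $z\in E$. This contradicts $\bar z\notin K$.
\end{proof}

\subsection{Uniqueness of the totally geodesic surface}

\begin{thm}\label{t:conditional}
Let $m,n\geq3$, and suppose that $\bar z\notin\bbQ(\lambda,z)$. Then $S$ is the only totally geodesic surface in the complement of $P_{m,n}$.
\end{thm}

\begin{proof}
We show that every periodic plane $\Pi$ is a $G$-translate of $H$. By Proposition \ref{p:nocross} and Lemma \ref{l:connected}, we may assume that $\Pi$ is vertical, with line $\ell$.

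\emph{Case 1: $\ell$ is not horizontal.} Then $\Pi$ crosses $H$ along a geodesic $(\xi,\infty)$. Since $\infty$ is a parabolic fixed point, Lemma \ref{l:flms} shows that $\xi$ is a cusp of $\Stab_G(H)$. The Hecke group has finite index in this stabilizer and has a single cusp. So $\xi=\gamma\infty$ for some $\gamma\in\langle\sigma,T_\lambda\rangle$, contradicting Lemma \ref{l:slope}.

\emph{Case 2: $\ell$ is horizontal.} Let $z_+$ be whichever of $\pm z$ has positive imaginary part, and put $h=\im z_+$. Applying $\iota$ and powers of $T_z$, we may assume that $\ell=\bbR+iy$ with $0\leq y\leq h/2$. If $y=0$, then $\Pi=H$. Suppose that $y>0$. By Lemma \ref{l:small}, $y<1$.

The plane $\sigma\Pi$ is bounded by the circle $\im\zeta=y|\zeta|^2$. This circle crosses $\ell$ at the two points $\pm\sqrt{1-y^2}+iy$. By Lemma \ref{l:rational}, their sum $2iy$ lies in $K$. Its complex conjugate is its negative, so $iy\in E$. The basis $1$, $X-iy$, $(X-iy)^2$ of $V_\Pi$ now shows that $\Pi$ is defined over $E$. Hence so is $\sigma\Pi$.

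The point $z_+/2$ lies inside $\partial(\sigma\Pi)$, because
\[
y\,|z_+/2|^2<y\leq h/2=\im(z_+/2).
\]
Lemma \ref{l:chord}(2) gives $z\in E$, a contradiction.

Finally, $\iota$, $\sigma$ and $T_\lambda$ preserve $H$, while $T_z\in\Gamma$ and $\Gamma$ is normal in $G$. Hence $GH=\Gamma H$, and there is exactly one totally geodesic surface. It is $S$, because $S$ is totally geodesic \cite[Example 3.1]{AS05}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pretzel}]
Suppose that $\bar z\in K$. Then complex conjugation is an automorphism of $K$ of order $2$ that fixes $\bbQ(\lambda)$. So $[K:\bbQ(\lambda)]$ is even. By Proposition \ref{p:irreducible} this degree is $n$, which is odd. Therefore $\bar z\notin K$, and Theorem \ref{t:conditional} applies.
\end{proof}

\section{Further questions}\label{s:questions}

For even $n$, the degree of $z$ over $\bbQ(\lambda)$ is still $n$, but parity no longer decides whether $\bar z\in\bbQ(\lambda,z)$. For $n=2$ the polynomial $L_n-\lambda F_n$ is quadratic, and the hypothesis of Theorem \ref{t:conditional} fails. We have not been able to prove the hypothesis for all even $n\geq4$. A positive answer to the following question would extend Theorem \ref{t:pretzel} to all $m,n\geq3$.

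\begin{quest}
For $m\geq3$ and even $n\geq4$, is the Galois group of $L_n-2\cos(\pi/m)F_n$ over $\bbQ(\cos(\pi/m))$ primitive?
\end{quest}

Lemma \ref{l:connected} applies to the group generated by any hyperbolic two-bridge knot group together with its involutions $\iota$ and $\sigma$. Our proofs that no periodic plane separates $0$ from $\infty$, however, use a known surface containing the geodesic $(0,\infty)$.

\begin{quest}
Which double twist knots, other than those treated here and the figure-eight knot, have a totally geodesic surface in their complement? In particular, does $9_5=J(4,6)$ have one?
\end{quest}

\end{document}
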